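# Dimension-free limit theorems of Azadkia–Chatterjee's graph correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inferential theory of Azadkia and Chatterjee's coefficients $\xi_n$ and $T_n$ rests on the bounded degree of nearest neighbor graphs in a fixed dimension. We develop a theory with no restriction on the dimension, for Gaussian covariates with arbitrary covariance, Gaussian processes included. Under general dependence with nondegenerate noise, $\xi_n$ is asymptotically normal in every dimension. Its variance is $n^{-1+\chi+o(1)}$, where $\chi\in[0,1/2]$ is an explicit function of the spectrum. The conditional coefficient $T_n$ is asymptotically normal unless its two graphs cancel, and a jackknife calibrates both statistics. We also identify what the coefficients estimate: in multi-index models the nearest neighbor acts as a noisy ridge shrinkage of its query point. For isotropic covariates, consistency and the fixed-dimensional variance formula both break down at dimension of order $\log n$, while normality survives.

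## 1 Introduction

Let $(Y,X,Z)$ be a random triplet in which $Y$ is real with continuous distribution function $F_Y$, and put $W=(X,Z)$. Given $n$ independent copies, let $R_i$ be the rank of $Y_i$ and let $N(i)$ index the nearest neighbor (NN) of $W_i$. Azadkia and Chatterjee (2021) measure the dependence of $Y$ on $W$, and on $X$ given $Z$, by
$$
\xi_n(Y,W)=\frac{6}{n^2-1}\sum_{i=1}^n R_i\wedge R_{N(i)}-\frac{2n+1}{n-1},\qquad
T_n=\frac{\xi_n(Y,W)-\xi_n(Y,Z)}{1-\xi_n(Y,Z)} .
$$
In a fixed dimension these converge to numbers $\xi$ and $T$ in $[0,1]$. The limits vanish exactly under (conditional) independence and equal one exactly under (conditional) functional dependence.

Gao, Han and Li (2026) proved a central limit theorem (CLT) for $T_n$ under general dependence, computed the limiting variance, and estimated it. Their simulations show coverage deteriorating at ten covariates, most visibly for Gaussian ones. Their proofs use the fact that a point is the NN of only boundedly many others, with a bound that is exponential in the dimension $d$. When $d$ is comparable to $\log n$, the NN graph develops *hubs*, points whose in-degree is a power of $n$. It is then unclear whether the coefficients are normal, how much they fluctuate, and what they estimate.

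We answer these questions for Gaussian covariates with arbitrary covariance, in finite, growing or infinite dimension. There are four contributions.

(i) Under general dependence with nondegenerate noise, $\xi_n$ is asymptotically normal with no condition on the dimension (Theorem 3.1). So is $T_n$, under a non-cancellation condition (Theorem 3.2) that we verify for isotropic multi-index models up to polynomial dimension (Proposition 4.2).

(ii) The variance of $\xi_n$ has an explicit exponent. The rate of fluctuation lies between $n^{-1/2}$ and $n^{-1/4}$, up to factors $n^{o(1)}$, and both ends occur (Theorem 3.1 and Corollary 4.1).

(iii) One variance estimator gives valid intervals for the centering constants in all dimensions (Theorem 3.3).

(iv) In multi-index models the centering is given by a ridge formula (Theorem 3.4). It shows that a perfect dependence can give a negative limit of $\xi_n$, and that pure noise can give a positive limit of $T_n$.

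Some restriction on the covariate law is unavoidable (Remark 3.1). We determine the variance up to a factor $n^{o(1)}$ and the centering up to $o(1)$. Our intervals cover the centering constants; covering $T$ itself still requires a bias correction.

### 1.1 Related literature

(i) In a fixed dimension, Shi, Drton and Han (2024) proved the CLT for $\xi_n$ under independence, Lin and Han (2022) under dependence, and Gao, Han and Li (2026) for $T_n$. Han and Huang (2024) treat manifolds of fixed dimension. Bias correction and efficient estimation are studied by Azadkia, Chen and Han (2026) and Dette and Han (2026).

(ii) For covariates in general spaces, Deb, Ghosal and Sen (2020), Hörmann and Strenger (2026), and arXiv:2612.11143 obtain limit theory under independence while restricting the growth of the maximal degree. Hörmann and Strenger also show that this degree can grow polynomially for functional data. We assume nothing about degrees, and we allow dependence.

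(iii) Degrees in high dimension were studied by Newman, Rinott and Tversky (1983) and Radovanović, Nanopoulos and Ivanović (2010). The closest work is Chen (2026) on two-sample tests. For isotropic Gaussian samples with $d/\log n$ tending to a positive constant, it finds the shrinkage of the norm of the NN and the growth of the shared-neighbor count. Those results overlap with the isotropic cases of Theorems 2.1(i) and 2.2 below. We have not found earlier versions of Theorem 2.1(ii) or of a CLT under dependence in the presence of hubs.

### 1.2 Technical ingredients

The main new ingredient replaces the bounded-degree lemma. It says that a Gaussian NN graph may have large hubs, but the largest is polynomially smaller than the $\ell^2$ norm of the degree sequence. We prove this by matching upper and lower large deviation bounds and by a scalar inequality that holds for every eigenvalue. The exponential tilting is familiar from random coding (Dembo and Kontoyiannis, 2002; Kontoyiannis and Zamir, 2006). The proof of the ridge formula is a conditional limit argument in the manner of Diaconis and Freedman (1988).

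The second ingredient is a normal approximation criterion that needs only slightly more than two moments of the degrees. Like those of Chatterjee (2008) and Last, Peccati and Schulte (2016), it uses second-order differences. The reduction of ranks to a Hájek representation follows Lin and Han (2022).

### 1.3 Paper organization and notation

Section 2 studies the graph, Section 3 states the limit theorems, and Section 4 treats isotropic covariates. Proofs are in the Appendix.

The covariates lie in a separable Hilbert space. The space and the law of $(Y,W)$ may change arbitrarily with $n$. We write $\mu$ for the law of $W$, $\|\cdot\|_m$ for $L^m$ norms, and $D_j=\#\{i:N(i)=j\}$ for the in-degrees. Constants $c,C>0$ do not depend on $n$ or on the dimension.

## 2 Revisiting the nearest neighbor graph: Gaussian samples in any dimension

Let $\gamma$ be a centered Gaussian measure whose covariance has nonzero eigenvalues $\lambda_k$, at least one in number. Write $w_k$ for the standardized eigen-coordinates of $w$. They are independent $N(0,1)$ under $\gamma$, and $\|v-w\|^2=\sum_k\lambda_k(v_k-w_k)^2$.

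An *index* is a functional $\ell(w)=\sum_k\beta_kw_k$ with $\sum_k\beta_k^2<\infty$. An *$\epsilon$-box* is a set $S=\{w:|\ell_j(w)|\le1,\ j\le r\}$, defined by $r\le1/\epsilon$ indices of variance at most $1/\epsilon$. The case $r=0$ gives the whole space.

**Assumption 2.1.** For some such $\gamma$, the law $\mu$ is equivalent to $\gamma$ and $\|\log(d\mu/d\gamma)\|_\infty=o(\log n)$.

Distances then have continuous laws, so there are no ties. For $\theta\ge0$ put
$$a_k=a_k(\theta)=\frac{\theta\lambda_k}{1+\theta\lambda_k}.$$

### 2.1 The size of hubs

Let $\rho(v,w)=\mu\{w':\|v-w'\|\le\|v-w\|\}$, and define
$$
\pi_s(w)=\mu\{v:\rho(v,w)\le s\},\qquad \pi_s^S(w)=\mathbf 1_S(w)\,\mu\{v\in S:\rho(v,w)\le s\}.
$$
The quantity $n\pi_{1/n}(w)$ is a proxy for the in-degree of a point at $w$. Since $\rho(v,W)$ is uniform, $\int\pi_s\,d\mu=s$.

For $a\in[0,1)$, $t\in J=[2/3,5/4]$ and $m\in[1,3]$, let
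$$
u=a(1-ta),\qquad P=1-u,\qquad Q=1+(mt-1)u,
$$
$$
\psi_m(a,t)=\tfrac12\{m(1-t)\log(1-a)-(m-1)\log P-\log Q\}.
$$
On this range $P$ and $Q$ are bounded above and away from zero. Set $\Lambda_m(\theta,t)=\sum_k\psi_m(a_k,t)$ and
$$
\Psi_m(L)=\sup_{\theta\ge0}\min_{t\in J}\{\Lambda_m(\theta,t)-mtL\},\qquad \chi_n=2+\frac{\Psi_2(\log n)}{\log n}.
$$

**Theorem 2.1 (No dominant hub).** There are absolute constants $m\in(2,3]$ and $\delta>0$ with the following property. Assume Assumption 2.1, let $s=n^{-1+o(1)}$, and let $S$ be an $\epsilon$-box with $\epsilon$ fixed. Then:

(i) both $n\|\pi_s\|_2$ and $n\|\pi^S_s\|_2$ equal $n^{\chi_n/2+o(1)}$;

(ii) $n^{1/m}\|\pi_s\|_m\le n^{-\delta+o(1)}\,n^{1/2}\|\pi_s\|_2$;

(iii) $0\le\chi_n\le1/2$.

After multiplication by $n$, the left side of (ii) controls $\max_jD_j$. Likewise $n^{3/2}\|\pi_s\|_2$ gives the scale of $(\sum_jD_j^2)^{1/2}$.

### 2.2 The law of the nearest neighbor

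Let $\kappa(a)=\frac12\{a^2-a-\log(1-a)\}$, which increases from $0$ to $\infty$. Define $\theta_n$ by
$$\sum_k\kappa\big(a_k(\theta_n)\big)=\log n .$$
With $a_k=a_k(\theta_n)$ and independent standard normal variables $g_k$, put
$$
W^\circ_k=a_kW_k+\sqrt{1-a_k}\,g_k,\qquad d_{\rm eff}=\sum_ka_k^2 .\tag{2.1}
$$
Here $W_k$ denotes the $k$th coordinate of $W$. The $a_k$ are the shrinkage factors of ridge regression with penalty $1/\theta_n$.

**Theorem 2.2 (Ridge approximation).** Let $\mu=\gamma$ and $d_{\rm eff}\to\infty$. Let $\ell$ be a vector of $r$ indices, with $r$ fixed. The total variation distance between the law of $(W_1,\ell(W_{N(1)}))$, formed from the sample, and the law of $(W,\ell(W^\circ))$ tends to zero.

The condition $d_{\rm eff}\to\infty$ holds for $N(0,I_d)$ whenever $d\to\infty$. It also holds for every fixed infinite-dimensional Gaussian law.

## 3 Theory

### 3.1 CLT

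**Assumption 3.1 (Noise).** For a fixed $\epsilon>0$ there are an $\epsilon$-box $S$ and an interval $I\subset[0,1]$ of length $\epsilon$ such that
$$\mathbb P(F_Y(Y)\in B\mid W=w)\ge\epsilon\,|B\cap I|\quad\text{for all }w\in S\text{ and all Borel }B.$$

This holds under independence. When $\mu=\gamma$, it also holds for $Y=f(W)+\varepsilon$ with independent standard normal $\varepsilon$, provided $f$ is bounded by a constant on some $\epsilon$-box. That includes every uniformly bounded regression function, however irregular, and linear models with bounded signal-to-noise ratio.

Throughout, $c_0=\min(\delta,1/3)/2$.

**Theorem 3.1 (CLT for $\xi_n$).** Assume Assumption 2.1, and write $\xi_n=\xi_n(Y,W)$.

(i) For every response, $\operatorname{Var}\xi_n\le n^{-1+\chi_n+o(1)}\le n^{-1/2+o(1)}$.

(ii) If $\operatorname{Var}\xi_n\ge n^{-1+\chi_n-c_0}$, then
$$\frac{\xi_n-\mathbb E\xi_n}{\sqrt{\operatorname{Var}\xi_n}}\xrightarrow{\mathcal D}N(0,1).$$

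(iii) Under Assumption 3.1, $\operatorname{Var}\xi_n=n^{-1+\chi_n+o(1)}$, and hence the CLT holds.

For the conditional coefficient, define
$$
\bar T_n=\frac{\mathbb E\xi_n(Y,W)-\mathbb E\xi_n(Y,Z)}{1-\mathbb E\xi_n(Y,Z)},\qquad \tilde T_n=\xi_n(Y,W)-(1-\bar T_n)\,\xi_n(Y,Z).
$$

**Theorem 3.2 (CLT for $T_n$).** Assume Assumptions 2.1 and 3.1 for both $(Y,W)$ and $(Y,Z)$, and suppose $\limsup\mathbb E\xi_n(Y,Z)<1$. If
$$
\operatorname{Var}\tilde T_n\ge n^{-c_0}\operatorname{Var}\xi_n(Y,W),\tag{3.1}
$$
then
$$
\frac{\{1-\mathbb E\xi_n(Y,Z)\}(T_n-\bar T_n)}{\sqrt{\operatorname{Var}\tilde T_n}}\xrightarrow{\mathcal D}N(0,1).
$$

Condition (3.1) plays the role of a positive limiting variance in the fixed-dimensional theory. Some such condition is needed: if $X$ has tiny variance, the two graphs coincide and $T_n=0$ with probability tending to one.

**Remark 3.1.** Let $W=\varrho g$, where $g\sim N(0,I_d)$ and $\varrho$ is independent and uniform on $[1,2]$. For fixed $n$, $\|W_i-W_j\|^2/d\to\varrho_i^2+\varrho_j^2$ as $d\to\infty$. So if $d$ grows fast enough, the graph is a star with probability tending to one. Under independence, $\xi_n$ then converges in law to $1-3U^2$ with $U$ uniform. Thus the CLT can fail for a Gaussian scale mixture.

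### 3.2 Estimation of the variance

Let $N_2(i)$ index the second NN of $W_i$, and put
$$
\hat\Delta_j=\frac1n\Big[R_j\wedge R_{N(j)}+\#\{i:R_i\wedge R_{N(i)}\ge R_j\}+\sum_{i:N(i)=j}\big(R_i\wedge R_j-R_i\wedge R_{N_2(i)}\big)\Big].
$$
Let $\hat\Delta^Z$ be the same vector for the graph of the $Z_i$. For $x\in\mathbb R^n$ let $\hat s(x)=6n^{-1}\{\sum_j(x_j-\bar x)^2\}^{1/2}$. Once the neighbors are known, these quantities take $O(n\log n)$ time to compute. Let $z$ be the $(1-\alpha/2)$-quantile of $N(0,1)$.

**Theorem 3.3 (Inference in every dimension).**

(i) Under Assumptions 2.1 and 3.1, the interval $\xi_n\pm z\,\hat s(\hat\Delta)$ covers $\mathbb E\xi_n$ with probability at least $1-\alpha-o(1)$. Its length is $O_{\mathbb P}(n^{-(1-\chi_n)/2+o(1)})$.

(ii) Under the conditions of Theorem 3.2, the interval
$$T_n\pm z\,\frac{\hat s\big(\hat\Delta-(1-T_n)\hat\Delta^Z\big)}{1-\xi_n(Y,Z)}$$
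covers $\bar T_n$ with probability at least $1-\alpha-o(1)$.

(iii) Under Assumption 2.1 and independence of $Y$ and $W$, $\sqrt{n/\hat v}\,\xi_n\xrightarrow{\mathcal D}N(0,1)$, where
$$
\hat v=\frac25+\frac2{5n}\#\{i:N(N(i))=i\}+\frac4{5n}\sum_jD_j(D_j-1).
$$

In particular, (iii) gives a valid test of independence for every Gaussian process, with no condition on its eigenvalues.

### 3.3 The centering

Suppose that the conditional law of $Y$ given $W$ depends only on a vector $\ell(W)$ of $r$ indices. Draw $Y^\circ$ from this conditional law at $\ell(W^\circ)$, with $W^\circ$ as in (2.1), independently of $Y$ given $(W,W^\circ)$. Put
$$\xi^\circ(Y,W)=6\,\mathbb E F_Y(Y\wedge Y^\circ)-2 .$$
Replacing $W^\circ$ by $W$ in this formula gives $\xi$.

**Theorem 3.4 (What is estimated).** Let $\mu=\gamma$, let $d_{\rm eff}\to\infty$, and let $r$ be fixed. Then $\xi_n(Y,W)-\xi^\circ(Y,W)\to0$ in $L^2$. If the effective dimension of $Z$ also diverges and $\limsup\xi^\circ(Y,Z)<1$, then
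$$
T_n-\frac{\xi^\circ(Y,W)-\xi^\circ(Y,Z)}{1-\xi^\circ(Y,Z)}\xrightarrow{\mathbb P}0 .
$$

No smoothness is required of the link between $Y$ and the indices, and the link may change with $n$.

## 4 Isotropic covariates

Let $W\sim N(0,I_d)$ with $d=p+q$, where $X\in\mathbb R^p$ and $Z\in\mathbb R^q$.

**Corollary 4.1 (Phase diagram).** Let $d\to\infty$ and $d/\log n\to\tau\in[0,\infty]$. Let $a\in[0,1]$ solve $\kappa(a)=1/\tau$. Suppose that $Y$ depends on $W$ through its first $r$ coordinates, by a link that does not change with $n$. Write $\xi(a)$ for $\xi^\circ$ computed with every $a_k$ equal to $a$.

(i) We have $\xi_n\xrightarrow{\mathbb P}\xi(a)$, where $\xi(1)=\xi$ and $\xi(0)=0$. The coefficient is consistent for all such links if and only if $\tau=0$.

(ii) If $\tau=0$, then $\chi_n\to0$. If $\tau>0$, then $\liminf\chi_n>0$. If $\tau=\infty$, then $\chi_n\to1/2$.

(iii) Let $Y$ be the absolute value of the first coordinate, so that $\xi=1$. Then $\xi(a)<0$ for all large finite $\tau$.

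(iv) There are models with $q\asymp\log n$ and $X$ independent of $(Y,Z)$ in which $T=0$ but $T_n$ has a positive limit.

The fixed-dimensional null variance $\frac25+\frac25\mathfrak q_d+\frac45\mathfrak o_d$ of Shi, Drton and Han (2024) is bounded in $d$, since the definitions of these constants give $\mathfrak q_d\le1$ and $\mathfrak o_d\le2$. By (ii) and Theorem 3.1, the one-sided test that uses it has limiting size $1/2$ whenever $\tau>0$. The test in Theorem 3.3(iii) keeps its level.

**Proposition 4.2 (No cancellation).** Suppose that $Y$ depends on $W$ only through its projection on a subspace $\mathcal V$ of fixed dimension $r\ge1$. Suppose also that some unit vector of $\mathbb R^p\times\{0\}$ is orthogonal to $\mathcal V$. Under Assumption 3.1, condition (3.1) holds for large $n$ whenever $d\le n^{c_0/2}$.

The orthogonality condition holds when $p>r$. It also holds for every $p\ge1$ when the indices involve $Z$ alone, which is the case of conditional independence.

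## Appendix A. Proofs for Section 2

Until the proof of Theorem 2.1, we take $\mu=\gamma$ and let $L$ be large. Define
$$
\iota_\theta(v,w)=\log\frac{e^{-\theta\|v-w\|^2/2}}{\int e^{-\theta\|v-w'\|^2/2}d\gamma(w')}
=\frac12\sum_k\Big\{-\log(1-a_k)+w_k^2-\frac{(w_k-a_kv_k)^2}{1-a_k}\Big\}.
$$
For $\theta>0$, its superlevel sets in $w$ are balls centered at $v$. Markov's inequality therefore gives
$$\rho(v,w)\le e^{-\iota_\theta(v,w)}.\tag{A.1}$$

Let $\gamma_v$ have density $e^{\iota_\theta(v,\cdot)}$ with respect to $\gamma$. Under $\gamma_v$ we have $w_k=a_kv_k+\sqrt{1-a_k}\,g_k$, and so
$$
\iota_\theta=K_\theta(v)+\sum_kb_kg_k-\frac12\sum_ka_k(g_k^2-1),\tag{A.2}
$$
where
$$b_k=a_k\sqrt{1-a_k}\,v_k,\qquad K_\theta(v)=\frac12\sum_k\{-\log(1-a_k)-a_k+a_k^2v_k^2\}.$$
The variance of (A.2) is $|b|^2+\frac12\sum a_k^2=\theta\,\partial_\theta K_\theta(v)$, and this is at most $2K_\theta(v)$.

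Gaussian integration gives, for $t\in J$,
$$
\varphi(w):=\int e^{t\iota_\theta(v,w)}d\gamma(v)=\prod_k\frac{(1-a_k)^{(1-t)/2}}{P_k^{1/2}}\exp\Big(-\frac{tu_kw_k^2}{2P_k}\Big),\qquad \int\varphi^md\gamma=e^{\Lambda_m(\theta,t)}.\tag{A.3}
$$

### A.1 Proof of Theorem 2.1

**Lemma A.1.** Let $e_m=m^{-1}\partial_t\psi_m$ and $\eta_m=\frac12\{P/Q-1-\log(P/Q)\}$. There are $m_0\in(2,3]$ and $\delta_0>0$ such that, for all $m\in[2,m_0]$:

(i) $\psi_m(\cdot,2/3)$ is nonincreasing and $\psi_m(\cdot,5/4)$ is nondecreasing;

(ii) $e_m\ge\delta_0a^2$ and $\eta_m\le(1-\delta_0)e_m$ for all $a\in[0,1)$ and $t\in J$.

*Proof.* (i) The expression $(1-a)PQ\,\partial_a\psi_m$ is a polynomial in $(a,m,t)$ that vanishes at $a=0$. By compactness, it suffices to show that its quotient by $a$ has the required strict sign on $[0,1]$ when $m=2$. For $m=2$ the expression is
$$(t-1)PQ+(1-a)(1-2ta)\{1-t+(2t-1)u\}.$$

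At $t=2/3$, three times this equals $-PQ+(1-a)(1-4a/3)(1+u)$. Here $Q\ge1$, $1-a\le P$, and $(1-4a/3)(1+u)\le1-a/3$. So it is at most $-Pa/3$.

At $t=5/4$, four times the expression equals $PQ-(1-a)(1-5a/2)(1-6u)$, and $u\le1/5$. For $a\le2/5$, we have $PQ\ge1$ and the subtracted term is at most $1-a$. For $a\ge2/5$, we have $PQ\ge\frac45\cdot\frac58$ and the subtracted term is at most $\frac35\cdot\frac32\cdot\frac15$.

(ii) Put $b=1-ta$, so that $u=ab$. Differentiation gives
$$
e_m=\frac{-\log(1-a)-a}2+a^2e_m^*,\qquad e_m^*=\frac{(mt-1)b+t}{2Q}+\frac{mt-1}{2mQ}-\frac{m-1}{2mP}.
$$
The first term of $e_m$ is at least $a^2/4$. Since $P/Q-1=-mtab/Q$, the ratio $\eta_m/a^2$ extends continuously to $a\in[0,1]$.

It suffices to prove that $\frac14+e_2^*-\eta_2/a^2>0$ on $[0,1]\times J$. Indeed, compactness then gives $e_m-\eta_m\ge ca^2$ and $0\le\eta_m\le Ca^2$ for $m$ near 2, which implies (ii). With $\Gamma=2(2t-1)b+4t-1$, we have
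$$\frac14+e^*_2=\frac{\Gamma}{4Q}-\frac u{4P}.$$

Suppose $b\ge0$. The inequality $x-1-\log x\le(1-x)^2/(2x)$, valid for $x\le1$, gives $\eta_2/a^2\le t^2b^2/(PQ)$. Hence
$$4PQ\Big(\frac14+e_2^*-\frac{\eta_2}{a^2}\Big)\ge\Gamma-4t^2b^2-u(\Gamma+Q).$$
Now $u=b(1-b)/t$, $\Gamma\le8t-3$, $Q\le1.3$, and
$$\Gamma-4t^2b^2=(4t-1)(1-b)+(2t-1)(3-2t)b+4t^2b(1-b).$$
On $J$ we have $4t-1\ge5/3$, $(2t-1)(3-2t)\ge5/9$, and $4t^2+1.7/t\ge4$. The right side of the previous inequality is therefore at least
$$\tfrac53(1-b)+\tfrac59b-4b(1-b)=4b^2-\tfrac{46}9b+\tfrac53>0 .$$

Suppose $b<0$. Then $t>1$, $b\ge-1/4$, $P\ge1$ and $\Gamma\ge9/4$, so $\frac14+e_2^*\ge9/(16Q)$. The inequality $x-1-\log x\le(1-x)^2/x$ gives $\eta_2/a^2\le2t^2b^2/Q<1/(4Q)$. ∎

**Lemma A.2.** For $m\in[2,m_0]$, $\ \log\|\pi_{e^{-L}}\|_m\le\Psi_m(L)/m+C\sqrt L$.

*Proof.* Let $\theta_+$ solve $K_{\theta_+}(0)=L$. Then $\sum a_k(\theta_+)^2\le4L$ and $1+\theta_+\lambda_k\le e^{2L+1}$. Consider the grid $\Theta=\{\theta_+e^{-j/L}:0\le j\le\lceil5L^2\rceil\}$.

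At its smallest point $\theta_-$ we have $a_k(\theta_-)\le e^{1-3L}a_k(\theta_+)$. Hence $\int K_{\theta_-}d\gamma\le4Le^{2-6L}$, and $K_{\theta_-}(v)<1$ outside a set of measure at most $e^{-2L}$.

Take $v$ outside that set. We have $K_{\theta_+}(v)\ge L$, and one grid step changes $K_\theta(v)$ by a factor of at most $e^{2/L}$. So some $\theta\in\Theta$ has $K=K_\theta(v)\in[L-4\sqrt L,\,L-3\sqrt L]$. By Chebyshev's inequality, $\gamma_v(|\iota_\theta-K|\le2\sqrt K)\ge1/2$. The ball $\{w:\iota_\theta(v,w)\ge K-2\sqrt K\}$ therefore has $\gamma$-measure at least $\frac12e^{-K-2\sqrt K}>e^{-L}$. Consequently, $\rho(v,w)\le e^{-L}$ implies $\iota_\theta(v,w)\ge L-6\sqrt L$. Thus
$$
\pi_{e^{-L}}(w)\le e^{-2L}+\sum_{\theta\in\Theta}\gamma\{v:\iota_\theta(v,w)\ge L-6\sqrt L\}.
$$
Bound each summand by $e^{-t(L-6\sqrt L)}\varphi(w)$, using the $t\in J$ that minimizes $\Lambda_m(\theta,t)-mtL$. Take $L^m$ norms and apply (A.3). The term $e^{-2L}$ can be absorbed because $\|\pi_{e^{-L}}\|_m\ge e^{-L}$. ∎

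**Lemma A.3.** For $m\in[2,m_0]$ and an $\epsilon$-box $S$,
$$\log\|\pi^S_{e^{-L}}\|_2\ge\frac{\Psi_m(L)}m-\Big(\frac12-\frac1m\Big)(1-\delta_0)L-C_\epsilon\sqrt L .$$

*Proof.* Let $E(\theta,t)=\sum_ke_m(a_k,t)$. This function is continuous, vanishes at $\theta=0$, and tends to infinity with $\theta$. Call $(\theta,t)$ *matched* if $t\in J$ and $E(\theta,t)=L$.

For every $\theta$ there is a matched pair $(\theta',t)$ with $\Lambda_m(\theta,t)\le\Lambda_m(\theta',t)$. If $E(\theta,\cdot)$ takes the value $L$ on $J$, use $\theta'=\theta$. If it exceeds $L$ throughout $J$, take $t=2/3$ and decrease $\theta$. If it stays below $L$, take $t=5/4$ and increase $\theta$. Lemma A.1(i) gives the inequality in the last two cases.

Lemma A.1(i) also gives $\Lambda_m(\theta,2/3)\le0$, so $\Psi_m(L)$ is finite. We may therefore fix a matched pair $(\theta,t)$ with
$$\Lambda_m(\theta,t)-mtL\ge\Psi_m(L)-1.$$
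By Lemma A.1(ii), $\sum a_k^2\le L/\delta_0$.

Define a law $\mathbb Q$ for a triple $(W,V,V')$ as follows. The point $W$ has $\gamma$-density $\varphi^me^{-\Lambda_m}$. Given $W$, the points $V,V'$ are independent with $\gamma$-density $e^{t\iota_\theta(\cdot,W)}/\varphi(W)$. In coordinates,
$$W_k\sim N(0,P_k/Q_k),\qquad V_k=\frac{ta_k}{P_k}W_k+\sqrt{\frac{1-a_k}{P_k}}\,g_k .$$
Matching means that $\mathbb E_{\mathbb Q}\,\iota_\theta(V,W)=L$.

Let $H_1$ be the relative entropy of the law of $W$ with respect to $\gamma$. Let $H_2$ be the mean relative entropy of the conditional law of $V$. Then
$$H_1+mH_2=mtL-\Lambda_m,\qquad H_1=\sum_k\eta_m(a_k,t)\le(1-\delta_0)L .$$
The log-density $\mathcal L$ of $\mathbb Q$ with respect to $\gamma^{\otimes3}$ therefore has mean
$$
H_1+2H_2=\frac2m(H_1+mH_2)+\Big(1-\frac2m\Big)H_1\le-\frac2m\Psi_m(L)+\Big(1-\frac2m\Big)(1-\delta_0)L+1 .
$$

Up to a constant, the $k$th term of $\iota_\theta(V,W)$ equals
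$$\tfrac12W_k^2-\tfrac12\big(\sqrt{1-a_k}\,W_k/P_k-a_kg_k/\sqrt{P_k}\big)^2 .$$
This is a quadratic form with coefficients $O(a_k)$. The same holds for the $k$th term of $\log\varphi(W)$. Hence $\iota_\theta(V,W)$ and $\mathcal L$ have $\mathbb Q$-variance $O(L)$.

Under $\mathbb Q$, each of the three points has independent centered coordinates of bounded variance. Šidák's (1967) inequality says that a centered Gaussian vector lies in a symmetric cube with probability at least the product of the marginal probabilities. So all three points lie in $S$ with $\mathbb Q$-probability at least $c_\epsilon$.

By Chebyshev's inequality, the following event has $\mathbb Q$-probability at least $c_\epsilon/2$:
$$W,V,V'\in S,\qquad \iota_\theta(V,W)\wedge\iota_\theta(V',W)\ge L-C_\epsilon\sqrt L,\qquad \mathcal L\le H_1+2H_2+C_\epsilon\sqrt L .$$
Its $\gamma^{\otimes3}$-probability is thus at least $\frac12c_\epsilon\exp(-H_1-2H_2-C_\epsilon\sqrt L)$. By (A.1), that probability is at most $\|\pi^S_s\|_2^2$ with $s=e^{-L+C_\epsilon\sqrt L}$. Finally, $\Psi_m$ is Lipschitz with constant $5m/4$, so shifting $L$ by $O(\sqrt L)$ proves the lemma. ∎

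*Proof of Theorem 2.1.* For $\mu=\gamma$, part (i) follows from Lemmas A.2 and A.3 with $m=2$, together with $\pi^S_s\le\pi_s$. Part (ii) follows from the same lemmas with $m=m_0$ and $\delta=\delta_0(1/2-1/m_0)$. Under Assumption 2.1, passing from $\gamma$ to $\mu$ changes every mass by a factor $n^{o(1)}$. Since $\pi_s$ and $\pi_s^S$ are monotone in $s$ and $\Psi_m$ is Lipschitz, both conclusions persist.

For (iii), take $t=3/4$ and $m=2$. Then
$$PQ=1-\frac u2-\frac{u^2}2\ge1-\frac a2-\frac{a^2}8\ge\sqrt{1-a}.$$
So $\psi_2(a,3/4)\le0$, which gives $\chi_n\le1/2$. In the other direction, Jensen's inequality applied to (A.3) and to the tilted law gives
$$\psi_2\ge2\psi_1,\qquad \psi_1(a,t)\ge(t-1)\kappa(a).\tag{A.4}$$
Taking $\theta=\theta_n$ yields $\chi_n\ge0$. ∎

### A.2 Proof of Theorem 2.2

Take $\theta=\theta_n$ and $L=\log n$, and condition on the first sample point being $v$. The NN has $\gamma$-density $(n-1)\{1-\rho(v,w)\}^{n-2}$, which is a function of $\iota=\iota_\theta(v,w)$. Hence its conditional law given $\iota$ is the same as under $\gamma_v$.

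Under $\gamma_v$, the vector $\ell(w)$ is a function of $v$ and $\Pi g$. Here $\Pi$ is an orthogonal projection of rank at most $r$ that does not depend on $v$. For $v\sim\gamma$, computing moments shows that
$$\frac{K_\theta(v)-L}{\sqrt{d_{\rm eff}}},\qquad\frac{|b|^2}{d_{\rm eff}},\qquad|\Pi b|$$
are bounded in probability. It suffices to treat sequences $v$ along which they are bounded. Write $K=K_\theta(v)$, and let $\sigma^2\asymp d_{\rm eff}$ be the variance of (A.2).

The characteristic function of $(\iota-K)/\sigma$ at $x$ is
$$
\prod_k(1+\mathrm iya_k)^{-1/2}\exp\Big\{\frac{\mathrm iya_k}2-\frac{y^2b_k^2}{2(1+\mathrm iya_k)}\Big\},\qquad y=x/\sigma .
$$
It tends to $e^{-x^2/2}$. Since $0\le a_k\le1$, its modulus is at most $(1+y^2)^{-d_{\rm eff}/4}\le(1+cx^2)^{-1}$. By Fourier inversion, the density of $(\iota-K)/\sigma$ converges uniformly to the standard normal density.

Now fix the value of $\Pi g$. After an orthogonal change of the remaining variables, $\iota$ again has the form (A.2). The operator $\operatorname{diag}(a_k)$ is replaced by its compression to the kernel of $\Pi$, and the mean and standard deviation change by $O(1)$. The same local limit theorem therefore applies. Thus the conditional density of $\iota$ given $\Pi g$, divided by its unconditional density, tends to one uniformly on $|\iota-K|\le C\sigma$.

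By Bayes' formula and Scheffé's lemma, the law of $\Pi g$ given $\iota$ converges in total variation to its unconditional law, uniformly on that range.

It remains to show that the value of $\iota$ at the NN lies in such a range. The variable $\log\{n\rho(v,W_{N(1)})\}$ is bounded in probability, so (A.1) gives $\iota\le L+O_{\mathbb P}(1)$. On the other hand, the ball $\{\iota\ge L-2\sigma\}$ has $\gamma$-measure at least
$$e^{\sigma-L}\,\gamma_v(L-2\sigma\le\iota\le L-\sigma)\ge ce^\sigma/n .$$
So it contains the NN with probability tending to one. Since $K-L=O(\sigma)$, the proof is complete. ∎

## Appendix B. Proofs for Section 3

Let $U_i=F_Y(Y_i)$ and $\omega_i=(W_i,U_i)$, and let $(\omega_i')$ be an independent copy of the sample. For a function $f$ of the sample, $f^{(k)}$ is obtained by replacing $\omega_k$ with $\omega_k'$, and $\nabla_kf=f-f^{(k)}$. We take $m$ and $\delta$ from Theorem 2.1 and put $\sigma_*=n^{(1+\chi_n)/2}$, so that $\sigma_*\ge\sqrt n$.

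We use the Efron–Stein (1981) inequality in the form
$$\operatorname{Var}f\le\frac12\sum_k\mathbb E(\nabla_kf)^2=\sum_k\mathbb E\operatorname{Var}(f\mid\omega_i,\,i\ne k).$$

### B.1 Normal approximation

**Lemma B.1.** Suppose that $\sum_j\mathbb E|f_j|^m\le M^m$ and $\sum_k\mathbb E(\sum_j|\nabla_kf_j|)^2\le B^2$. Then
$$\mathbb E\Big|\sum_jf_j^2-\mathbb E\sum_jf_j^2\Big|\le2M^2+2MB .$$

*Proof.* Let $f=\sum_j(f_j^2\wedge M^2)$. The nonnegative difference $\sum f_j^2-f$ has mean at most $M^{2-m}M^m=M^2$. Also $|\nabla_kf|\le2M\sum_j|\nabla_kf_j|$, so $\operatorname{Var}f\le2M^2B^2$. ∎

**Lemma B.2.** For a bounded function $G$ of the sample, put
$$A_k=|\nabla_kG|+\sum_{j\ne k}|\nabla_j\nabla_kG|,\qquad M^m=\sum_k\mathbb EA_k^m,\qquad B^2=\sum_k\mathbb EA_k^2 .$$
Then $\operatorname{Var}G\le B^2$. If $MB=o(\operatorname{Var}G)$, then $(G-\mathbb EG)/\sqrt{\operatorname{Var}G}\xrightarrow{\mathcal D}N(0,1)$.

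*Proof.* The first claim is the Efron–Stein inequality. For the second, let $f_j=\mathbb E(\nabla_jG\mid\omega_1,\dots,\omega_j)$. These are the martingale differences of $G$, and $\sum\mathbb E|f_j|^m\le M^m$.

Fix $k$ and let $\mathcal G_j=\sigma(\omega_1,\dots,\omega_j,\omega_k')$. Then
$$\nabla_kf_j=0\ \ (j<k),\qquad \nabla_kf_k=\mathbb E(\nabla_kG\mid\mathcal G_k),\qquad\nabla_kf_j=\mathbb E(\nabla_j\nabla_kG\mid\mathcal G_j)\ \ (j>k).$$
For nonnegative variables $x_j$, duality and Doob's maximal inequality give $\|\sum_j\mathbb E(x_j\mid\mathcal G_j)\|_2\le2\|\sum_jx_j\|_2$. Hence $\|\sum_j|\nabla_kf_j|\|_2\le2\|A_k\|_2$.

The hypothesis and the first claim imply $M^2=o(\operatorname{Var}G)$. So Lemma B.1 gives $\sum f_j^2/\operatorname{Var}G\to1$ in $L^1$. Moreover $\mathbb E\max_jf_j^2\le M^2=o(\operatorname{Var}G)$. By McLeish's (1974) theorem, a martingale array is asymptotically standard normal if its squared increments sum to one in probability and its largest increment tends to zero in $L^2$. ∎

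**Lemma B.3.** Assume Assumption 2.1, and let $G=\sum_i\Phi(\omega_i,\omega_{N(i)})$ with $|\Phi|\le2$. Uniformly in $\Phi$,
$$B\le\sigma_*n^{o(1)},\qquad M\le\sigma_*n^{-\delta+o(1)} .\tag{B.1}$$

*Proof.* Put $s=n^{-1}\log^2n$. Among the $2n$ points $W_i,W_i'$, call $w$ a *target* of $v$ if $w\neq v$ and $\rho(v,w)\le s$. Let $\mathcal E$ be the event that every point has at most $4\log^2n$ targets, of which at least three are unprimed points with a label different from its own. Binomial tail bounds give $\mathbb P(\mathcal E^c)\le n^{-20}$ for large $n$.

Let $\mathcal I_k$ consist of $k$ and all $i$ for which $W_i$ or $W_i'$ has $W_k$ or $W_k'$ as a target. On $\mathcal E$, the NN of every point is one of its targets, even after two replacements. So the $i$th summand of $G$ does not contribute to $\nabla_kG$ unless $i\in\mathcal I_k$. It does not contribute to $\nabla_j\nabla_kG$ unless $i\in\mathcal I_j\cap\mathcal I_k$.

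On $\mathcal E$, each $i$ lies in at most $1+8\log^2n$ of the sets $\mathcal I_j$. Therefore $A_k\le C|\mathcal I_k|\log^2n$ on $\mathcal E$, while always $A_k\le Cn^2$.

Given $W_k$ and $W_k'$, the count $|\mathcal I_k|-1$ is binomial with mean at most $2n\{\pi_s(W_k)+\pi_s(W_k')\}$. Since $n\|\pi_s\|_1\ge1$, we obtain $\|A_k\|_x\le Cn\|\pi_s\|_x\log^2n$ for $x\in\{2,m\}$. Now apply Theorem 2.1. ∎

The proof shows that the bounds (B.1) hold with $A_k$ replaced by any variables that are $O(|\mathcal I_k|)$ on $\mathcal E$ and $O(n^2)$ everywhere.

### B.2 The Hájek representation

Let $\nu$ be the law of $U_1\wedge U_{N(1)}$, let $\nu_n$ be the empirical law of the $U_i\wedge U_{N(i)}$, and put $h(x)=\nu([x,1])$. From now on,
$$G=\sum_i\{U_i\wedge U_{N(i)}+h(U_i)\}.$$

**Lemma B.4.** Under Assumption 2.1,
$$\xi_n=\frac{6n}{n^2-1}(G+\mathcal R)+\text{constant},\qquad\|\mathcal R\|_2\le\sigma_*n^{-1/6+o(1)} .$$

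*Proof.* Let $F_n$ be the empirical distribution function of the $U_i$. Then $R_i\wedge R_{N(i)}=nF_n(U_i\wedge U_{N(i)})$ and $n\int F_n\,d\nu=\sum_jh(U_j)$. So the identity holds with
$$\mathcal R=n\int\{F_n(x)-x\}\,d(\nu_n-\nu)(x),$$
and $|\mathcal R|\le2n$.

Divide $[0,1]$ into $\lceil n^{1/3}\rceil$ equal intervals $I_l$. By Bernstein's inequality and a union bound, the following hold with probability at least $1-n^{-10}$: the function $F_n(x)-x$ is bounded by $n^{-1/2}\log n$, and it oscillates by at most $Cn^{-2/3}\log n$ on each $I_l$. On that event,
$$|\mathcal R|\le Cn^{1/3}\log n+n^{-1/2}\log n\sum_l|n(\nu_n-\nu)(I_l)| .$$
By Lemmas B.2 and B.3, each $n\nu_n(I_l)$ has standard deviation at most $\sigma_*n^{o(1)}$. ∎

### B.3 A lower bound on the variance

Assume Assumptions 2.1 and 3.1. Put
$$e_{ij}=\mathbf 1\{N(i)=j\},\qquad D_j^S=\mathbf 1_S(W_j)\sum_ie_{ij}\mathbf 1_S(W_i),$$
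and write $\mathbf W$ for the covariate sample. We have
$$\mathbb E(D_j^S\mid W_j)=\mathbf 1_S(W_j)\,(n-1)\int_S\{1-\rho(v,W_j)\}^{n-2}d\mu(v)\ge cn\,\pi^S_{1/n}(W_j).$$
Jensen's inequality and Theorem 2.1(i) then give
$$\mathbb E\sum_j(D_j^S)^2\ge\sigma_*^2n^{-o(1)} .\tag{B.2}$$

**Lemma B.5.** Let $\bar e_{ij}\ge0$ be functions of $\mathbf W$. Consider a value of $\mathbf W$ for which $\sum_i(\bar e_{ij}+\bar e_{ji})\le\beta$ for every $j$, and $\bar e_{ij}\le1/4$ whenever $W_i\in S$. If $0\le h_0\le1$, then
$$\operatorname{Var}\Big\{\sum_{i\ne j}(e_{ij}-\bar e_{ij})\,U_i\wedge U_j+\sum_jh_0(U_j)\ \Big|\ \mathbf W\Big\}\ge\frac{c_\epsilon}{1+\beta}\sum_j(D_j^S)^2 .$$

*Proof.* Given $\mathbf W$, the $U_i$ are independent. We use the orthogonal Hoeffding decomposition.

Up to a constant, the first-order component at $j$ is
$$g_j(x)=\sum_i(e_{ij}+e_{ji}-\bar e_{ij}-\bar e_{ji})\,\mathbb E(x\wedge U_i\mid\mathbf W)+h_0(x).$$
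Let $x$ lie in the first quarter of $I$ and $x'$ in the third. Then $\mathbb E(x'\wedge U_i-x\wedge U_i\mid\mathbf W)$ is nonnegative for every $i$, and it is at least $\epsilon^3/16$ when $W_i\in S$. So
$$g_j(x')-g_j(x)\ge\epsilon^3D_j^S/16-\beta-1.$$
If $W_j\in S$, each quarter of $I$ has conditional probability at least $\epsilon^2/4$. Hence the component has variance at least $c_\epsilon(\epsilon^3D_j^S/16-\beta-1)_+^2$.

Next consider a pair $\{i,j\}$ joined by an edge, with $W_i,W_j\in S$. The coefficient of $U_i\wedge U_j$ is at least $1/2$. The second-order component of $U_i\wedge U_j$ has variance
$$\inf_{f_1,f_2}\mathbb E\big[\{U_i\wedge U_j-f_1(U_i)-f_2(U_j)\}^2\mid\mathbf W\big]\ge\epsilon^2\inf_{f_1,f_2}\iint_{I^2}\{x\wedge y-f_1(x)-f_2(y)\}^2dx\,dy=\frac{\epsilon^6}{90} .$$
There are at least $\frac12\sum_jD_j^S$ such pairs.

Use the first bound for those $j$ with $D_j^S\ge32(1+\beta)/\epsilon^3$, and the second for the rest. ∎

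### B.4 Proofs of Theorems 3.1 and 3.2

Theorem 3.1(i) follows from Lemmas B.2–B.4 and Theorem 2.1(iii).

Under the hypothesis of (ii), Lemma B.4 and $c_0\le1/6$ give $\operatorname{Var}G\ge c\sigma_*^2n^{-c_0}$ and $\mathbb E\mathcal R^2=o(\operatorname{Var}G)$. By (B.1) and $c_0<\delta$, we also have $MB=o(\operatorname{Var}G)$. Lemma B.2 now gives the CLT.

For (iii), apply Lemma B.5 with $\bar e_{ij}=0$ and $h_0=h$. With (B.2), this gives $\operatorname{Var}G\ge\sigma_*^2n^{-o(1)}$. Lemma B.4 transfers the bound to $\xi_n$.

For Theorem 3.2, mark the objects attached to the graph of the $Z_i$ by a superscript $Z$. Put
$$\tilde G=G-(1-\bar T_n)G^Z,\qquad\tilde\sigma_*=\max(\sigma_*,|1-\bar T_n|\sigma_*^Z).$$
By the triangle inequality, the standard deviation of $(1-\bar T_n)\xi_n(Y,Z)$ is at most the sum of those of $\tilde T_n$ and $\xi_n(Y,W)$. So (3.1) and Theorem 3.1(iii) imply
$$n^2\operatorname{Var}\tilde T_n\ge\tilde\sigma_*^2n^{-c_0-o(1)}.$$
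The quantities $A_k$ are subadditive in $G$. Thus Lemmas B.3 and B.4 hold for $\tilde G$ with $\tilde\sigma_*$ in place of $\sigma_*$, and the preceding argument gives the CLT for $\tilde T_n$. Finally,
$$T_n-\bar T_n=\frac{\tilde T_n-\mathbb E\tilde T_n}{1-\xi_n(Y,Z)} .$$
Since $\operatorname{Var}\xi_n(Y,Z)\to0$, Slutsky's theorem completes the proof. ∎

### B.5 Proof of Theorem 3.3

(i) Write $\sigma^2=\operatorname{Var}G$, and put
$$\Delta_j=U_j\wedge U_{N(j)}+h(U_j)+\sum_{i:N(i)=j}(U_i\wedge U_j-U_i\wedge U_{N_2(i)}).$$
The difference $G-\Delta_j$ does not depend on $\omega_j$. So the Efron–Stein inequality gives $\sigma^2\le n\operatorname{Var}\Delta_1$.

On $\mathcal E$, the first two NNs of every point are targets, even after one replacement. Hence
$$|\Delta_j|\le C|\mathcal I_j|,\qquad\sum_j|\nabla_k\Delta_j|\le C|\mathcal I_k|\qquad\text{on }\mathcal E .$$
Lemma B.1 and (B.1) give $\sum\Delta_j^2=n\mathbb E\Delta_1^2+o_{\mathbb P}(\sigma^2)$. The mean $\bar\Delta$ is bounded, and $n\bar\Delta$ has standard deviation at most $\sigma_*n^{o(1)}=o(\sigma^2)$. Therefore
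$$\sum_j(\Delta_j-\bar\Delta)^2=n\operatorname{Var}\Delta_1+o_{\mathbb P}(\sigma^2),\qquad \sigma^2\le n\operatorname{Var}\Delta_1\le\sigma_*^2n^{o(1)} .\tag{B.3}$$

It remains to replace $\Delta$ by $\hat\Delta$. We have $\max_i|R_i/n-U_i|=O_{\mathbb P}(n^{-1/2})$. Each $\nu_n([x,1])$ has variance at most $n^{-1/2+o(1)}$. Monotonicity and a grid of $\lceil n^{1/6}\rceil$ quantiles of the continuous law $\nu$ then give
$$\sup_x|\nu_n([x,1])-h(x)|=O_{\mathbb P}(n^{-1/6+o(1)}).$$
Consequently,
$$\sum_j(\hat\Delta_j-\Delta_j)^2\le O_{\mathbb P}(n^{2/3+o(1)})+O_{\mathbb P}(n^{-1})\sum_j(1+D_j)^2=O_{\mathbb P}(\sigma_*^2n^{-1/3+o(1)})=o_{\mathbb P}(\sigma^2).$$
Together with (B.3) and Theorem 3.1, this proves (i).

(ii) Apply the same argument to $\tilde G$ and $\Delta-(1-\bar T_n)\Delta^Z$, now with $\sigma^2=\operatorname{Var}\tilde G$. Replacing $\bar T_n$ by $T_n$ changes the vector by at most
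$$|T_n-\bar T_n|\,\|\hat\Delta^Z\|=O_{\mathbb P}(\sigma/n)\,O_{\mathbb P}(n^{3/4+o(1)})=o_{\mathbb P}(\sigma)$$
in Euclidean norm.

(iii) Under independence, $\mathbb E\xi_n=-1/(n-1)$ and $h(x)=(1-x)^2$. Let $g(x)=x-x^2/2$. Then $\operatorname{Var}g(U_1)=1/45$, and the second-order component of $U_1\wedge U_2$ has variance $1/90$.

Given $\mathbf W$, the first-order part of $G$ is $\sum_j(D_j-1)g(U_j)$, up to a constant. In the second-order part, a mutual pair has coefficient 2 and any other edge has coefficient 1. Since $\sum_jD_j=n$, it follows that $36\operatorname{Var}(G\mid\mathbf W)=n\hat v$. The conditional mean of $G$ is constant, so $36\operatorname{Var}G=n\mathbb E\hat v$.

Apply Lemma B.1 to $f_j=D_j$, and the Efron–Stein inequality to the number of mutual pairs. This gives $\hat v/\mathbb E\hat v\to1$ in probability. Theorem 3.1 finishes the proof. ∎

### B.6 Proof of Theorem 3.4

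Since $\mathbb E\sup_x|F_n(x)-x|=O(n^{-1/2})$, we have $\mathbb E\xi_n=6\mathbb E(U_1\wedge U_{N(1)})-2+o(1)$. The conditional mean of $U_1\wedge U_{N(1)}$ given $\mathbf W$ is a bounded function of $\ell(W_1)$ and $\ell(W_{N(1)})$. So Theorem 2.2 gives $\mathbb E\xi_n-\xi^\circ\to0$, and Theorem 3.1(i) gives convergence in $L^2$.

By Gaussianity, $\ell(W)-\mathbb E\{\ell(W)\mid Z\}$ is independent of $Z$. Thus $Y$ depends on $Z$ through $r$ indices as well, and the statement for $T_n$ follows. ∎

## Appendix C. Proofs for Section 4

*Proof of Corollary 4.1.* (i) All the $a_k(\theta_n)$ equal a common value $a_n$ with $\kappa(a_n)=(\log n)/d$, so $a_n\to a$. If $G_w(y)=\mathbb P(Y\ge y\mid W=w)$, then
$$\xi(a)=6\int\mathbb E\{G_W(y)G_{W^\circ}(y)\}\,dF_Y(y)-2 .$$
The first $r$ coordinates of $W^\circ$ have variances in $[3/4,1]$. So their density is bounded by a constant times the standard Gaussian density. Approximating $w\mapsto G_w(y)$ in $L^1$ by continuous functions shows that $\xi(a)$ is continuous on $[0,1]$. Theorem 3.4 gives the limit.

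At $a=1$ we have $W^\circ=W$, and at $a=0$ the two are independent. If $Y$ is the first coordinate and $a<1$, then $1-\xi(a)=6\mathbb E\{F_Y(Y)-F_Y(Y^\circ)\}_+>0$. So consistency fails when $\tau>0$.

(ii) Write $L=\log n$. Since $\psi_2(\cdot,1)$ is bounded, $\chi_n\le Cd/L$. This settles $\tau=0$.

As $a\to0$, $\psi_2(a,t)=a^2(2t^2-3t/2)+O(a^3)$. When $\tau=\infty$, choose $\theta$ so that $a^2=4L/(3d)$. Then
$$\Psi_2(L)/L\ge\min_t(8t^2/3-4t)-o(1)=-3/2-o(1).$$

When $0<\tau<\infty$, take $\theta=\theta_n$. The first inequality in (A.4) is strict unless $ta=1$, and the second is strict unless $t=1$. Since $0<a<1$, one of them is strict for each $t\in J$. Compactness gives $\liminf\chi_n>0$.

(iii) The first coordinate of $W^\circ$ has variance $\varsigma^2=1-a+a^2$, and its correlation with that of $W$ is $a/\varsigma$. By Mehler's expansion, indicators of symmetric sets of these two variables have covariance at most $a^2/\varsigma^2$. Hence
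$$\xi(a)\le6\int\{1-F_Y(y)\}\{1-F_Y(y/\varsigma)\}\,dF_Y(y)-2+6a^2/\varsigma^2 .$$
The integral equals $1/3$ at $\varsigma=1$ and has a positive derivative there. Since $1-\varsigma\sim a/2$, the bound is negative for small $a>0$.

(iv) Let $Y$ be the absolute value of the first coordinate of $Z$ plus a small independent normal noise. Let $q/\log n$ tend to a large constant, with corresponding value $a$. By (iii) and continuity in the noise level, $\xi_n(Y,Z)\to\xi(a)<0$. If $p/\log n\to\infty$, then $\xi_n(Y,W)\to0$. Therefore $T_n\to-\xi(a)/\{1-\xi(a)\}>0$. ∎

*Proof of Proposition 4.2.* Choose an orthonormal basis whose first $r$ vectors span $\mathcal V$ and whose next vector lies in $\mathbb R^p\times\{0\}$. Let $\mathbf V$ collect the first $r$ coordinates of the sample, and let $\mathbf U=(U_i)$. The other $d-r$ columns of the data matrix are i.i.d. and independent of $(\mathbf U,\mathbf V)$. They enter $\xi_n=\xi_n(Y,W)$ symmetrically, and $\xi_n(Y,Z)$ does not depend on column $r+1$.

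Condition on everything except that column, and apply the Efron–Stein inequality to the columns. This gives
$$\operatorname{Var}\tilde T_n\ge d^{-1}\,\mathbb E\operatorname{Var}(\xi_n\mid\mathbf U,\mathbf V).$$
By Lemma B.4 and Theorem 3.1(i), it remains to show that
$$\mathbb E\operatorname{Var}(G\mid\mathbf U,\mathbf V)\ge\sigma_*^2n^{-o(1)}.$$
With $\bar e_{ij}=\mathbb P(N(i)=j\mid\mathbf V)$, we have
$$G-\mathbb E(G\mid\mathbf U,\mathbf V)=\sum_{i\ne j}(e_{ij}-\bar e_{ij})\,U_i\wedge U_j .$$
We verify the hypotheses of Lemma B.5. Since $Y$ depends only on the first $r$ coordinates, we may take $S$ to be a small centered cube in these coordinates.

Given $\mathbf V$ and $W_i$, we can write $\|W_j-W_i\|^2=x_j+\zeta_j$. Here $x_j$ is the squared distance within $\mathcal V$, and the $\zeta_j$ are i.i.d. By exchanging two of the $\zeta_j$, we see that $\bar e_{ij}$ is nonincreasing in $x_j$. Thus $\bar e_{ij}\le1/k$ if $j$ is the $k$th neighbor of $i$ within $\mathcal V$.

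In $\mathbb R^r$, a point is among the $k$ NNs of at most $C_rk$ others (Bickel and Breiman, 1983). Summation by parts gives $\sum_i\bar e_{ij}\le C_r\log n$. Also $\sum_i\bar e_{ji}=1$. So we may take $\beta=C\log n$.

Each $\zeta_j$ contains a shifted squared Gaussian as an independent summand. So an interval of length $x$ has probability at most $C\sqrt x$ under its law. Let $x_{(8)}$ be the eighth smallest of the $x_j$. The point with the smallest $x_j$ can be the NN only if its $\zeta_j$ is the least among those of the eight closest points, or is within $x_{(8)}$ of one of the other seven. Therefore
$$\max_j\bar e_{ij}\le\tfrac18+C\sqrt{x_{(8)}} .$$
With probability at least $1-ne^{-cn}$, the right side is at most $1/4$ for every $i$ with $W_i\in S$. Lemma B.5 with $h_0=0$, together with (B.2), completes the proof. ∎

## References

Azadkia, M. and Chatterjee, S. (2021). A simple measure of conditional dependence. *Ann. Statist.* 49.

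Azadkia, M., Chen, L. and Han, F. (2026). Bias correction for Chatterjee's graph-based correlation coefficient. arXiv:2508.09040.

Bickel, P. J. and Breiman, L. (1983). Sums of functions of nearest neighbor distances, moment bounds, limit theorems and a goodness of fit test. *Ann. Probab.* 11.

Chatterjee, S. (2008). A new method of normal approximation. *Ann. Probab.* 36.

Chen, H. (2026). Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271.

Deb, N., Ghosal, P. and Sen, B. (2020). Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768.

Dembo, A. and Kontoyiannis, I. (2002). Source coding, large deviations, and approximate pattern matching. *IEEE Trans. Inform. Theory* 48.

Dette, H. and Han, F. (2026). Efficient estimation of measures of functional dependence. arXiv:2610.25421.

Diaconis, P. and Freedman, D. (1988). Conditional limit theorems for exponential families and finite versions of de Finetti's theorem. *J. Theoret. Probab.* 1.

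*Directional dependence in metric spaces: measuring strength and quantifying uncertainty* (2026). arXiv:2612.11143.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9.

Gao, M., Han, F. and Li, Q. (2026). Limit theorems of Azadkia-Chatterjee's conditional graph correlation. arXiv:2606.15433.

Han, F. and Huang, Z. (2024). Azadkia–Chatterjee's correlation coefficient adapts to manifold data. *Ann. Appl. Probab.* 34.

Hörmann, S. and Strenger, D. (2026). Azadkia–Chatterjee's dependence coefficient for infinite dimensional data. *Bernoulli*.

Kontoyiannis, I. and Zamir, R. (2006). Mismatched codebooks and the role of entropy coding in lossy data compression. *IEEE Trans. Inform. Theory* 52.

Last, G., Peccati, G. and Schulte, M. (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincaré inequalities and stabilization. *Probab. Theory Related Fields* 165.

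Lin, Z. and Han, F. (2022). Limit theorems of Chatterjee's rank correlation. arXiv:2204.08031.

McLeish, D. L. (1974). Dependent central limit theorems and invariance principles. *Ann. Probab.* 2.

Newman, C. M., Rinott, Y. and Tversky, A. (1983). Nearest neighbors and Voronoi regions in certain point processes. *Adv. in Appl. Probab.* 15.

Radovanović, M., Nanopoulos, A. and Ivanović, M. (2010). Hubs in space: popular nearest neighbors in high-dimensional data. *J. Mach. Learn. Res.* 11.

Shi, H., Drton, M. and Han, F. (2024). On Azadkia–Chatterjee's conditional dependence coefficient. *Bernoulli* 30.

Šidák, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. *J. Amer. Statist. Assoc.* 62.
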